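\documentclass[11pt]{amsart}
\usepackage{a4}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sg}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}

\begin{document}
\title[Weighted group algebras on Hilbert space]
{A direct proof that some weighted group algebras are operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an infinite finitely generated group with polynomial growth of order $d(G)$. Lee, Samei and Spronk proved that $\ell^1(G,\om)$ is an injective algebra, and is isomorphic to an operator algebra, for polynomial weights of large degree and for exponential weights of order $0<\alpha<1$. We give a short proof in which the representation on Hilbert space is written down, using only the Cauchy--Schwarz inequality and a geometric series. Neither Grothendieck's theorem nor an abstract characterization of operator algebras is needed. The proof covers all degrees $\beta>d(G)/2$, and this range is sharp.
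\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a theorem of Lee, Samei and Spronk \cite{LSS}, which grew out of Varopoulos's work on weighted convolution algebras over the integers. By an {\it operator algebra} we mean a norm closed algebra of operators on a Hilbert space. A Banach algebra $\A$ is {\it injective} if its multiplication
$$m:\A\otimes_\eps\A\to\A$$
is bounded for the injective tensor norm, and we then write $\norm{m}_\eps$ for its norm. Varopoulos \cite{V} showed that the weight $(1+|n|)^\beta$ on $\Z$ gives an injective algebra when $\beta>1/2$.

In \cite[Theorems 3.1, 3.4 and 3.5]{LSS} the integers are replaced by any infinite finitely generated group $G$ with polynomial growth. For the polynomial weight of degree $\beta$, the algebra $\ell^1(G,\om)$ is shown to be injective and isomorphic to an operator algebra if $\beta>(d(G)+1)/2$, or if $\beta>d(G)/2$ and the growth function is exactly a polynomial. For the exponential weight of order $\alpha\in[0,1]$, the same conclusion holds precisely when $0<\alpha<1$.

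That proof has three main ingredients. Exponential weights are compared with polynomial ones by a calculus lemma and an analysis of four cases. Injectivity is obtained from Littlewood multipliers and Grothendieck's theorem. The Hilbert space is then supplied by Tonge's theorem on $2$-summing algebras (\cite{T}, \cite[Theorem 18.19]{DJT}). Alaghmandan and Samei \cite{AS} follow this route for hypergroups. In their work on Orlicz algebras, \"Oztop, Samei and Shepelska \cite{OSS} replace the first ingredient by a concavity argument (see also \cite[Theorem 3.5]{SS}), and obtain the Hilbert space from the operator space characterization of operator algebras.

Our main simplification is to construct the Hilbert space directly. We split each translation operator into two parts and sum a square function over all products of the first parts. This gives an inner product for which convolution is bounded. Summing over products is Rota's device for renorming a Hilbert space \cite{R}, extended to several operators by Popescu \cite{Po}; we have not seen it applied to the present problem. Injectivity is then a separate statement, and it follows in a few lines from the classical argument of Littlewood \cite{L}, in the spirit of \cite{V}. We claim no novelty for that step or for the estimates on the weights.

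Section \ref{S:prelim} fixes the notation. Section \ref{S:main} contains the whole proof, including the negative result for $\alpha\in\{0,1\}$ and bounds for $\norm{m}_\eps$. The last two sections are complements. Section \ref{S:remarks} treats $Q$-algebras and operator spaces, and compares our bounds with those of \cite{LSS}, one of which is false as printed. Section \ref{S:examples} shows that the condition $\beta>d(G)/2$ is necessary and discusses particular groups.

\section{Preliminaries}\label{S:prelim}

Groups are discrete, scalars are complex, and $1_G$ is the identity of $G$.

\subsection{Weighted group algebras}

A {\it weight} is a function $\om:G\to(0,\infty)$ such that
$$\Om(x,y):=\frac{\om(xy)}{\om(x)\om(y)}\le 1 \qquad (x,y\in G).$$
Put $u_x=\delta_x/\om(x)$. The convolution algebra $\A=\ell^1(G,\om)$ consists of the sums $a=\sum_x a_xu_x$ with $\norm{a}=\sum_x|a_x|<\infty$, and
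$$u_x*u_y=\Om(x,y)\,u_{xy}.$$
Its unit $\delta_{1_G}$ has norm $\om(1_G)$. We also write $\norm{a}_2=(\sum_x|a_x|^2)^{1/2}$, so that $\norm{a}_2\le\norm{a}$. The finite sums $t=\sum t_{xy}\,u_x\otimes u_y$ are dense in $\A\otimes_\eps\A$, and by definition
\begin{equation}\label{eq:inj}
\norm{t}_\eps=\sup_{|z_x|,|z'_y|\le1}\Big|\sum_{x,y}t_{xy}z_xz'_y\Big|
=\sup_{|z_x|\le1}\sum_y\Big|\sum_x t_{xy}z_x\Big|.
\end{equation}

\subsection{Khintchine's inequality}

Let $Z=\sum c_xz_x$ be a finite sum, where the $z_x$ are independent and uniformly distributed on the unit circle, and let $s^2=\sum|c_x|^2$. Expanding gives $\E|Z|^2=s^2$ and $\E|Z|^4\le2s^4$. By H\"older's inequality $(\E|Z|^2)^3\le(\E|Z|)^2\,\E|Z|^4$. Hence
\begin{equation}\label{eq:Kh}
\Big(\sum_x|c_x|^2\Big)^{1/2}\le\kappa\,\E\Big|\sum_xc_xz_x\Big|,
\end{equation}
where the best constant $\kappa$ is at most $\sqrt2$. This inequality is used only for injectivity.

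\subsection{Groups with polynomial growth}

Let $F$ be a finite symmetric generating set of $G$ containing $1_G$. The length $\tau(x)$ is the least $n\ge0$ with $x\in F^n$. It satisfies $\tau(xy)\le\tau(x)+\tau(y)$ and $\tau(x^{-1})=\tau(x)$. The group has {\it polynomial growth} if $|F^n|=O(n^d)$ for some integer $d$, and $d(G)$ is the least such integer. For $\beta\ge0$, $0\le\alpha\le1$ and $C>0$, the {\it polynomial} and {\it exponential} weights are
$$\om_\beta(x)=(1+\tau(x))^\beta,\qquad \sg_{\alpha,C}(x)=e^{C\tau(x)^\alpha}.$$

\section{Weighted group algebras isomorphic to operator algebras}\label{S:main}

\subsection{The representation}

The hypothesis of the next theorem appears in the proofs of \cite{LSS} and is stated as a condition in \cite{OS}.

\begin{thm}\label{T:main}
Let $\om$ be a weight on a group $G$, and let $\A=\ell^1(G,\om)$. Suppose that $v:G\to(0,\infty)$ satisfies
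\begin{equation}\label{eq:split}
\Om(x,y)\le v(x)+v(y)\quad(x,y\in G),\qquad
V:=\Big(\sum_{x\in G}v(x)^2\Big)^{1/2}<\infty.
\end{equation}
Then the following hold.

$(i)$ There are a Hilbert space $H$ and a unital homomorphism $\rho:\A\to B(H)$ with
$$\frac{\norm{a}}{2\om(1_G)}\le\norm{\rho(a)}\le4V\norm{a}\qquad(a\in\A).$$
In particular, $\A$ is isomorphic to an operator algebra.

$(ii)$ $\A$ is injective, and $\norm{m}_\eps\le2\kappa V$.
\end{thm}

\begin{proof}
$(i)$ Write $u_x*b=P_xb+R_xb$, where the operators $P_x$ and $R_x$ on $\A$ are given by
$$P_xu_y=\frac{v(x)}{v(x)+v(y)}\,u_x*u_y,\qquad
R_xu_y=\frac{v(y)}{v(x)+v(y)}\,u_x*u_y.$$
By \eqref{eq:split} and the Cauchy--Schwarz inequality,
$$\norm{P_xb}\le v(x)\norm{b},\qquad
\norm{R_xb}\le\sum_yv(y)|b_y|\le V\norm{b}_2.$$
Put $T_x=P_x/(\sqrt2\,V)$, so that $\sum_x\norm{T_x}^2\le1/2$. For each finite sequence $w=(x_1,\dots,x_n)$ in $G$ put $T_w=T_{x_1}\cdots T_{x_n}$, with $T_\emptyset=I$. Then
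$$\sum_w\norm{T_w}^2\le\sum_{n\ge0}2^{-n}=2.$$

Fix $\varphi\in\A^*$ with $\norm{\varphi}\le1$, and define
$$q(b)^2=\sum_w\Big(|\varphi(T_wb)|^2+\norm{T_wb}_2^2\Big)\qquad(b\in\A).$$
Then $q$ is a norm which comes from an inner product, and
$$\max\{|\varphi(b)|,\norm{b}_2\}\le q(b)\le2\norm{b},\qquad q(T_xb)\le q(b).$$
The lower bound comes from the term $w=\emptyset$. The last inequality holds because $q(T_xb)^2$ is the part of the sum for $q(b)^2$ in which $w$ ends with $x$. Therefore
$$q(u_x*b)\le\sqrt2\,V\,q(T_xb)+2\norm{R_xb}\le(\sqrt2+2)V\,q(b).$$
Since $q$ is continuous on $\A$, it follows that $q(a*b)\le4V\norm{a}\,q(b)$ for all $a,b\in\A$.

Thus left convolution extends to a unital representation $\rho_\varphi$ of $\A$, of norm at most $4V$, on the Hilbert space $H_\varphi$ obtained by completing $(\A,q)$. Moreover,
$$|\varphi(a)|\le q(a*\delta_{1_G})\le\norm{\rho_\varphi(a)}\,q(\delta_{1_G})
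\le2\om(1_G)\norm{\rho_\varphi(a)}.$$
Take $\rho=\bigoplus_{\norm{\varphi}\le1}\rho_\varphi$.

$(ii)$ Let $t=\sum t_{xy}\,u_x\otimes u_y$ be a finite sum. By the Cauchy--Schwarz inequality, \eqref{eq:Kh} and \eqref{eq:inj},
$$\sum_{x,y}v(x)|t_{xy}|\le V\sum_y\Big(\sum_x|t_{xy}|^2\Big)^{1/2}
\le\kappa V\,\E\sum_y\Big|\sum_xt_{xy}z_x\Big|\le\kappa V\norm{t}_\eps.$$
By symmetry the same bound holds with $v(y)$ in place of $v(x)$. Hence
\[\norm{m(t)}\le\sum_{x,y}(v(x)+v(y))|t_{xy}|\le2\kappa V\norm{t}_\eps.\qedhere\]
\end{proof}

For the rest of this section, $G$ is an infinite finitely generated group with polynomial growth.

\subsection{The case of polynomial weights}

It remains to find $v$. The inequality below is the one used in \cite{LSS}, and the summability for all $\beta>d(G)/2$ is observed in \cite{OS}.

\begin{thm}\label{T:poly}
Let $\beta>d(G)/2$, and put $A_\beta=\max\{1,2^{\beta-1}\}$. Then $\ell^1(G,\om_\beta)$ is injective and isomorphic to an operator algebra, and
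$$\norm{m}_\eps\le2\kappa A_\beta\Big(\sum_{x\in G}(1+\tau(x))^{-2\beta}\Big)^{1/2}<\infty.$$
\end{thm}

\begin{proof}
Since $(r+s)^\beta\le A_\beta(r^\beta+s^\beta)$ for $r,s\ge0$, we have $\om_\beta(xy)\le A_\beta(\om_\beta(x)+\om_\beta(y))$. So the inequality in \eqref{eq:split} holds with $v=A_\beta/\om_\beta$. The elements with $2^k\le1+\tau(x)<2^{k+1}$ contribute $O(2^{k(d(G)-2\beta)})$ to $\sum v(x)^2$. Hence $V<\infty$, and Theorem \ref{T:main} applies.
\end{proof}

\subsection{The case of exponential weights}

Here we use concavity, as in \cite[Theorem 2.2]{OSS}.

\begin{thm}\label{T:exp}
Let $0<\alpha<1$ and $C>0$. Then $\ell^1(G,\sg_{\alpha,C})$ is injective and isomorphic to an operator algebra, and
$$\norm{m}_\eps\le2\kappa\Big(\sum_{x\in G}e^{-2C(1-\alpha)\tau(x)^\alpha}\Big)^{1/2}<\infty.$$
\end{thm}

\begin{proof}
For $0<r\le s$ we have $(r+s)^\alpha\le s^\alpha+\alpha rs^{\alpha-1}\le s^\alpha+\alpha r^\alpha$. Thus
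$$(r+s)^\alpha-r^\alpha-s^\alpha\le-(1-\alpha)\min\{r,s\}^\alpha\qquad(r,s\ge0).$$
Taking $r=\tau(x)$ and $s=\tau(y)$, we get $\Om(x,y)\le\max\{v(x),v(y)\}$ with $v(x)=e^{-C(1-\alpha)\tau(x)^\alpha}$. This function is $O(1/\om_\beta)$ for every $\beta$. It is therefore square summable, and Theorem \ref{T:main} applies.
\end{proof}

The cases $\alpha=0$ and $\alpha=1$ are excluded in \cite{LSS} by a criterion for Arens regularity. We test against a Fourier matrix instead, much as \cite[Section 5.3]{LSS} uses Rudin--Shapiro matrices for the free group. The lemma holds for any group and any weight.

\begin{lem}\label{L:test}
Suppose that $\ell^1(G,\om)$ is injective or isomorphic to an operator algebra. Then there is a constant $D$ with the following property. If the products $x_jy_k$ $(1\le j,k\le n)$ are distinct and $\Om(x_j,y_k)\ge r_j>0$ for all $j,k$, then $r:=(\sum_jr_j^2)^{1/2}\le D$.
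\end{lem}

\begin{proof}
Let $\zeta=e^{2\pi i/n}$ and $t=\sum_{j,k}r_j\zeta^{jk}\,u_{x_j}\otimes u_{y_k}$. As the products are distinct, $\norm{m(t)}\ge nr^2$. The matrix $(\zeta^{jk})$ has norm $\sqrt n$. So for contractions $X_j,Y_k$ on a Hilbert space, multiplying a row, this matrix and a column gives
$$\Big\Vert\sum_{j,k}r_j\zeta^{jk}X_jY_k\Big\Vert\le r\cdot\sqrt n\cdot\sqrt n=nr.$$
The scalar case says that $\norm{t}_\eps\le nr$. If $\rho$ is an isomorphism onto an operator algebra, the general case gives $\norm{\rho(m(t))}\le\norm{\rho}^2nr$. Thus $\norm{m(t)}\le Dnr$, with $D=\norm{m}_\eps$ or $D=\Vert\rho^{-1}\Vert\norm{\rho}^2$ respectively.
\end{proof}

\begin{thm}\label{T:end}
Let $\alpha\in\{0,1\}$ and $C>0$. Then $\ell^1(G,\sg_{\alpha,C})$ is neither injective nor isomorphic to an operator algebra.
\end{thm}

\begin{proof}
Fix $n$. Since $G$ is infinite, it has an element of length $n+n^2$. Write it as $g_n\cdots g_1h_1\cdots h_{n^2}$ with all letters in $F$, and put
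$$x_j=g_j\cdots g_1,\qquad y_k=h_1\cdots h_{nk}\qquad(1\le j,k\le n).$$
A subword of a shortest word is a shortest word, so $\tau(x_j)=j$, $\tau(y_k)=nk$ and $\tau(x_jy_k)=j+nk$. Hence the products are distinct, and $\Om(x_j,y_k)$ equals $e^{-C}$ if $\alpha=0$ and $1$ if $\alpha=1$. Lemma \ref{L:test} would give $e^{-C}\sqrt n\le D$ for all $n$, which is impossible.
\end{proof}

\section{Remarks on $Q$-algebras, operator space versions and constants}\label{S:remarks}

\subsection{$Q$-algebras}

A {\it $Q$-algebra} is a quotient of a uniform algebra. A commutative injective algebra is isomorphic to a $Q$-algebra \cite{V}. It also satisfies
\begin{equation}\label{eq:vN}
\norm{P(a_1,\dots,a_n)}\le\sup_{|z_j|\le1}|P(z_1,\dots,z_n)|
\end{equation}
for every polynomial $P$ without constant term, provided that $\norm{a_j}\le e^{-1}(1+\norm{m}_\eps)^{-1}$ for all $j$ \cite[Theorem 5.4.5, Corollary 5.4.11]{BLe}. The injective tensor norm respects subspaces, so, as in \cite[Section 4]{LSS}, we obtain the following.

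\begin{cor}
Under the hypotheses of Theorem \ref{T:main}, the centre of $\ell^1(G,\om)$ is isomorphic to a $Q$-algebra, and \eqref{eq:vN} holds for central elements of norm at most $e^{-1}(1+2\kappa V)^{-1}$.
\end{cor}

\subsection{Operator space versions}

Our construction also gives a complete isomorphism when $\A$ has its maximal operator space structure. Let $\theta:\A\to B(E)$ be a linear complete isometry, where $E$ is a Hilbert space. Repeat the proof of Theorem \ref{T:main}$(i)$ for sums $b=\sum u_y\otimes b_y$ with $b_y\in E$, reading absolute values as norms in $E$ and taking $\varphi(b)=\sum\theta(u_y)b_y$. With $J\xi=\delta_{1_G}\otimes\xi$ we get
$$\theta(a)=\varphi\,\rho_\varphi(a)\,J,\qquad
\norm{\varphi:H_\varphi\to E}\le1,\qquad\norm{J:E\to H_\varphi}\le2\om(1_G).$$
So the inverse of $\rho_\varphi$ on its range is completely bounded. The map $\rho_\varphi$ is itself completely bounded, as is every bounded map on a maximal operator space.

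\subsection{The constants}\label{S:constants}

To compare bounds we use Sawa's value $\kappa=2/\sqrt\pi$ \cite{Sa} and the estimate $K_G\ge4/\pi$ for Grothendieck's constant (see \cite{Pi}). They give $\kappa<K_G$. The bounds of \cite{LSS} involve a polynomial $f$ and a number $0<\lambda\le1$ with $\lambda f(n)\le|F^n|\le f(n)$, through the quantity
$$B_\beta=\Big[1+\sum_{n\ge1}\frac{f(n)-\lambda f(n-1)}{(1+n)^{2\beta}}\Big]^{1/2}
\ge\Big(\sum_{x\in G}\om_\beta(x)^{-2}\Big)^{1/2}.$$

For $\om_\beta$, the bound printed in \cite[Theorem 3.1]{LSS} is $K_G\min\{1,2^{\beta-1}\}B_\beta$. Section \ref{S:Z} shows that it is false. In its proof the minimum should be a maximum, and a factor $2$ is dropped when the two halves of the Littlewood decomposition are added. The corrected argument gives $2K_GA_\beta B_\beta$, and Theorem \ref{T:poly} improves on this.

For $\sg_{\alpha,C}$, put $c=C\alpha(1-\alpha)$ and let $\beta\ge\max\{1,6/c\}$. Put $K=(\beta^2/c)^{1/\alpha}$ and $p(n)=Cn^\alpha-\beta\ln(1+n)$, and let $M\ge1$ be the maximum of $e^{p(j)-p(k)-p(l)}$ over integers $j,k,l\in[0,4K]$. The bound printed in \cite[Theorem 3.4]{LSS} is $2^{\beta-1}K_GMB_\beta$ for one such $\beta$. With the same factor $2$ restored, the argument there gives $2^\beta K_GMB_\beta$. We claim that Theorem \ref{T:exp} gives
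$$\norm{m}_\eps\le2\kappa MB_\beta.$$
This improves the corrected bound in all cases, and the printed one when $\beta\ge2$.

It suffices to show that $v\om_\beta\le M$, that is, $C\alpha n^\alpha-p(n)\le\ln M$ for all integers $n\ge0$. This is clear for $n=0$. For $n\ge K$ put $s=cn^\alpha/\beta\ge\beta$. As in \cite[Lemma 3.2]{LSS},
$$(1+n)^\alpha\le1+n^\alpha\le1+s^3/6\le e^s,$$
which says that $C\alpha n^\alpha\le p(n)$. Finally, if $1\le n<K$, then $j=\lceil K\rceil\le4K$, and the previous case gives $C\alpha n^\alpha-p(n)\le p(j)-p(n)\le\ln M$.

\section{Examples}\label{S:examples}

\subsection{The groups $\Z^d$, $\mathbb{H}_3(\Z)$ and $\mathbb{F}_2$}

Lemma \ref{L:test} also gives the converse of Theorem \ref{T:poly}. We use the fact that a group with polynomial growth satisfies $\inf_{n\ge1}n^{-d(G)}|F^n|>0$ (\cite{Gr}, \cite{B}, \cite{Gu}).

\begin{thm}
Let $G$ be an infinite finitely generated group, and let $\beta\ge0$. If $\ell^1(G,\om_\beta)$ is injective or isomorphic to an operator algebra, then $G$ has polynomial growth and $\beta>d(G)/2$.
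\end{thm}

\begin{proof}
Let $X=\{x_1,\dots,x_n\}$ be a set of $n$ elements of $G$. Choose $y_1,\dots,y_n$ in turn so that the sets $Xy_k$ are disjoint and $\tau(y_k)\ge2\max_j\tau(x_j)$. At each step only finitely many elements are excluded. Then $\tau(x_jy_k)\ge\tau(y_k)/2$, so $\Om(x_j,y_k)\ge2^{-\beta}/\om_\beta(x_j)$. Since $X$ is arbitrary, Lemma \ref{L:test} shows that $\sum_x\om_\beta(x)^{-2}<\infty$. Hence $\beta>0$, and $(1+n)^{-2\beta}|F^n|\to0$ by dominated convergence. Both assertions follow.
\end{proof}

The exact range is therefore $\beta>d/2$ for $\Z^d$, and it is empty for the free group $\mathbb{F}_2$, in agreement with \cite[Section 5]{LSS}. The discrete Heisenberg group $\mathbb{H}_3(\Z)$ has order of growth $4$, so its range is $\beta>2$. For this group the interval $1/2<\beta\le5/2$ was left undecided in \cite{LSS}.

\subsection{The integers with a large generating set}\label{S:Z}

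We show that no bound $\norm{m}_\eps\le LB_\beta$ holds for the weights $\om_\beta$ with an absolute constant $L$. Let $\beta$ be a positive integer, and take $N=4^\beta$, $G=\Z$ and $F=\{-2N,\dots,2N\}$. We may take $f(n)=4Nn+1$ and $\lambda=1$, so that
$$B_\beta^2=1+4\sum_{k\ge2}(2/k)^{2\beta}\le1+16\sum_{k\ge2}k^{-2}<12.$$
Consider
$$t=\sum_{N<x,y\le2N}e^{\pi i(x+y)^2/N}\,u_x\otimes u_y.$$
Its coefficient matrix is $(e^{2\pi ixy/N})$ multiplied on both sides by diagonal unitaries, so $\norm{t}_\eps\le N^{3/2}$. In every term $\tau(x)=\tau(y)=1$ and $\tau(x+y)=2$, so $\Om(x,y)=(3/4)^\beta$. The coefficients depend only on $x+y$, so there is no cancellation in $m(t)$, and $\norm{m(t)}=(3/4)^\beta N^2$. Hence $\norm{m}_\eps\ge(3/2)^\beta$, which is unbounded as $\beta\to\infty$.

\end{document}
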